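\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tar}{\mathcal{T}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Lit}{\operatorname{Lit}}

\title{Free Burnside groups and paradoxical decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tarski number of a non-amenable group is the least number of pieces in a paradoxical decomposition of it. Ceccherini-Silberstein, Grigorchuk and de la Harpe proved in 1999 that the Tarski number of the free Burnside group $B(m,n)$ lies between $6$ and $14$ when $m\geq 2$ and $n\geq 665$ is odd.

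We show that it is exactly $6$, for these exponents and for every $n\geq 8000$. The same argument shows that these groups have infinite Littlewood exponent, so that they are not unitarisable, whether or not $n$ is prime. For large odd $n$ it also shows that the isoperimetric constant of the standard Cayley graph is less than that of the free group by an amount of order exactly $1/n$, uniformly in $m$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{paradoxical decomposition} of a group $G$ consists of pairwise disjoint subsets $P_1,\dots,P_r,Q_1,\dots,Q_s$ and elements $g_i,h_j$ of $G$ such that
\[
G=P_1g_1\cup\dots\cup P_rg_r=Q_1h_1\cup\dots\cup Q_sh_s .
\]
By Tarski's theorem, one exists exactly when $G$ is not amenable. The least possible value of $r+s$ is the \emph{Tarski number} $\Tar(G)$. J\'onsson and Dekker showed that $\Tar(G)=4$ if and only if $G$ contains a free group of rank two; see \cite{CGH,EGS}. The invariant is therefore of interest for non-amenable groups without free subgroups.

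The classical examples of such groups are the free Burnside groups $B(m,n)$. Here $B(m,n)$ is the quotient of the free group of rank $m$ by the subgroup generated by all $n$th powers. Adian \cite{Adian82} proved that it is non-amenable for $m\geq2$ and odd $n\geq665$. From his estimates, Ceccherini-Silberstein, Grigorchuk and de la Harpe \cite{CGH} obtained the following:

\medskip
\noindent\textit{If $m\geq 2$ and $n\geq 665$ is odd, then $6\leq\Tar(B(m,n))\leq 14$.}
\medskip

They left the exact value open, and we know of no later improvement of either bound. Ershov, Golan and Sapir \cite{EGS} gave the first examples of groups with Tarski number $6$. These are torsion groups with large first $\ell^2$-Betti number. That criterion does not cover the Burnside groups, since the first $\ell^2$-Betti number of $B(m,n)$ vanishes for large prime $n$, by a theorem of Feldkamp and Kionke \cite{FK}. In this paper we settle the problem.

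\medskip
\noindent\textbf{Main Result.} \textit{Let $m\geq2$. Suppose that $n$ is odd and at least $665$, or that $n\geq 8000$. Then}
\[
\Tar(B(m,n))=6 .
\]

This is part of Theorem \ref{main} in Section \ref{S5}. That theorem applies to any group with two elements all of whose non-trivial reduced relations contain a fifth power. This is the only property of $B(m,n)$ that the upper bound requires, and we take it from the published solutions of the Burnside problem.

In \S\ref{S1.1} we recall how a paradoxical decomposition is reduced to a statement about finite graphs. In \S\ref{S1.2} we describe the technique by which we prove that statement. Its other consequences are listed in \S\ref{S1.3}.

\subsection{A decomposition of the free group and Hall's theorem}\label{S1.1}

Let $F$ be the free group on $a$ and $b$. For a reduced word $\psi$, write $J_\psi$ for the set of reduced words with initial word $\psi$. If $\psi$ is a letter, then
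\begin{equation}\label{free}
\psi J_{\psi^{-1}}=F-J_\psi .
\end{equation}
After inversion, which exchanges left and right translations, these relations give a paradoxical decomposition with four pieces.

In a torsion group the sets $J_\psi$ are not defined, and we look for the pieces by matching, as in \cite{CGH,EGS}. We use the following theorem of M.~Hall \cite{Hall}.

\begin{theorem}\label{hall}
Let $(N_\alpha)$ be a family of finite sets such that any $r$ members of the family together contain at least $r$ elements, for every finite $r$. Then one can choose elements $\phi(\alpha)\in N_\alpha$ that are pairwise distinct.
\end{theorem}

Fix triples $S_1,S_2\subset G$, and apply this theorem to the sets $gS_i$, for $g\in G$ and $i=1,2$. A choice of distinct representatives gives a paradoxical decomposition with six pieces. If there is no such choice, there is a finite bipartite graph that obstructs it. Our task is to rule out these finite graphs.

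\subsection{Initial words and masses}\label{S1.2}

Culler and Shalen \cite{CS} attach a measure on the sphere at infinity to each set $J_\psi$ in a free Kleinian group. They turn (\ref{free}) into inequalities for the masses of these measures. Y\"uce \cite{Yuce} refines the decomposition by using longer initial words. The smaller pieces satisfy more relations, each relation gives an inequality, and a bound is extracted from the whole system.

Our argument resembles this scheme, although no theorem of \cite{CS} or \cite{Yuce} is needed. The sphere is replaced by a space of infinite reduced paths in a hypothetical finite obstruction. We decompose this space according to the shortest initial word in which a fifth power appears, so that the initial words have unbounded length. A power is determined by its first period. Hence each piece is controlled by a piece with a shorter initial word, and this gives a system of linear inequalities between masses. The system forces some paths to avoid fifth powers forever. Such a path cannot return to a vertex, which is impossible in a finite graph.

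The induction that solves the system is the familiar one for counting power-free words; see \cite[\S4]{Ol}, and \cite{Ros} for versions in which each letter is chosen from a list. Words of this kind have long been used to bound the growth of $B(m,n)$ from below \cite{Adian79}. The new point is to run the count inside an arbitrary finite subgraph, where it yields isoperimetric information.

\subsection{Isoperimetry and unitarisability}\label{S1.3}

A group is \emph{unitarisable} if each of its uniformly bounded representations on a Hilbert space is similar to a unitary one. Monod and Ozawa \cite{MO} proved that $B(m,n)$ is not unitarisable for certain composite exponents, by using wreath products. Gerasimova, Gruber, Monod and Thom \cite{GGMT} introduced the \emph{Littlewood exponent} $\Lit(G)$, whose definition we recall in \S\ref{S4.3}. It is at most $2$ for unitarisable groups and infinite for groups with a non-abelian free subgroup. They showed that $\Lit(B(m,n))\geq 3/2$ for odd $n\geq665$. We prove in Theorem \ref{lit} that
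\[
\Lit(B(m,n))=\infty
\]
for all $m$ and $n$ in the Main Result.

Let $h(m,n)$ be the edge isoperimetric constant of the standard Cayley graph of $B(m,n)$. The corresponding constant for the free group is $2m-2$. We prove in Theorem \ref{iso} that, for large odd $n$ and every $m\geq2$,
\[
2m-2-\frac{18}{n}\leq h(m,n)\leq 2m-2-\frac{2}{n-1}.
\]

The paper is arranged as follows. Section \ref{S2} states the results that we quote about Burnside groups and extends them from two elements to infinitely many. Section \ref{S3} contains the decomposition of the space of paths and the resulting structure of finite graphs. Section \ref{S4} derives the isoperimetric inequalities and their analytic consequences. Section \ref{S5} proves the Main Result.

\section{The Novikov--Adian theorem revisited}\label{S2}

A word is \emph{$t$-aperiodic} if it has no subword $u^t$ with $u$ non-empty. Subwords of a $t$-aperiodic word are $t$-aperiodic.

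\begin{definition}
Let $t\geq 3$. A family $X$ of elements of a group is \emph{$t$-independent} if no non-empty reduced $t$-aperiodic word in the formal letters $X^{\pm1}$ represents the identity.
\end{definition}

Subfamilies of a $t$-independent family are $t$-independent. If a homomorphism sends $X$ to a $t$-independent family, then $X$ itself is $t$-independent. Applying the definition to words of length one and two shows that the letters $X^{\pm1}$ represent distinct non-trivial elements.

We quote the following facts. Part (1) is a weak form of the statements from which Adian and Lys\"enok deduce that Burnside groups are infinite. Part (2), due to Coulon, is used only in Theorem \ref{iso}.

\begin{theorem}\label{quoted}
Let $w$ be a non-empty reduced word in the two free generators of $B(2,n)$ that represents the identity.
\begin{enumerate}
\item The word $w$ contains a subword $u^5$ with $u$ non-empty if $n\geq665$ is odd \textup{\cite[Chapters IV and VI]{Adian79}}, and also if $n\geq8000$ is divisible by $16$ \textup{\cite{Lys}}.
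\item There are constants $n_0$ and $\xi$ such that, if $n\geq n_0$ is odd, then $w$ contains a subword $u^j$ with $u$ non-empty and $j>n/2-\xi$ \textup{\cite{Coulon}}.
\end{enumerate}
\end{theorem}

We call $n$ \emph{admissible} if it has a divisor satisfying one of the two conditions in (1). Every odd $n\geq665$ is admissible. So is every $n\geq8000$, because either $16$ divides $n$ or the odd part of $n$ is at least $1000$.

The next lemma produces new independent families with no loss in $t$. It is in the spirit of Shirvanyan's embedding of $B(\infty,n)$ in $B(2,n)$ \cite{Shir}, but it is elementary.

\begin{lemma}\label{conj}
Let $X\sqcup\{z\}$ be $t$-independent. Let $v$ be a finite or infinite $3$-aperiodic word in the positive letters $X$, and let $v_i$ be its initial word of length $i\geq0$. Then the elements $z_i=v_izv_i^{-1}$ form a $t$-independent family.
\end{lemma}

\begin{proof}
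Let $\Theta$ be the graph made of a line with vertices $0,1,2,\dots$ whose edges spell $v$, together with a loop labelled $z$ at each vertex. An edge read backwards carries the inverse letter. The oriented edges leaving any vertex have distinct labels. So a path is determined by its initial vertex and its label, and a path without backtracking has a reduced label.

Let $W=z_{i_1}^{e_1}\cdots z_{i_r}^{e_r}$, with each $e_j=\pm1$, be a non-empty reduced $t$-aperiodic word. Start at $0$, go along the line to $i_1$, and follow the loop there in the direction $e_1$. Continue in this way through $i_2,\dots,i_r$, and return to $0$. This path does not backtrack. Its label $w$ is a non-empty reduced word that represents the same element as $W$. It suffices to show that $w$ is $t$-aperiodic.

Suppose that $w$ contains $u^t$ with $u$ non-empty. Let the $j$th copy of $u$ run from the vertex $p_{j-1}$ to the vertex $p_j$. Delete the letters $z^{\pm1}$ from $u$ and freely reduce, obtaining a word $\bar u$. For every $j$, this word is the label of the segment of the line from $p_{j-1}$ to $p_j$.

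If $\bar u$ is non-empty, the sign of its letters shows that all these segments have the same direction. Then $\bar u^t$ or its inverse is a subword of $v$, which is impossible since $t\geq3$. Hence $\bar u$ is empty and all the $p_j$ are equal. The $t$ copies of $u$ therefore follow one and the same closed path. This path does not backtrack, so it uses at least one loop. The list of the loops that it uses, with their directions, is a non-empty word whose $t$th power occurs in $W$. This is a contradiction.
\end{proof}

\begin{corollary}\label{infinite}
A group that contains a $t$-independent pair contains an infinite $t$-independent family.
\end{corollary}

\begin{proof}
Let $\{a,b\}$ be the pair. Lemma \ref{conj}, with $X=\{b\}$, $z=a$ and $v=bb$, gives the $t$-independent triple $a$, $bab^{-1}$, $b^2ab^{-2}$. Apply the lemma to this triple, taking for $v$ the Thue--Morse word in two of its members. That word is infinite and $3$-aperiodic \cite{Thue}.
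\end{proof}

\begin{corollary}\label{basis}
Let $m\geq2$. If $n$ is admissible, the basis of $B(m,n)$ is $5$-independent. If $n\geq n_0$ is odd, it is $t$-independent for every integer $t$ with $3\leq t\leq n/2-\xi$.
\end{corollary}

\begin{proof}
In the first case, let $n'$ be a divisor of $n$ as in Theorem \ref{quoted}(1), and put $t=5$. In the second case, put $n'=n$. By Theorem \ref{quoted} and Corollary \ref{infinite}, the group $B(2,n')$ contains $m$ elements that are $t$-independent. There is a homomorphism $B(m,n)\to B(2,n')$ sending the basis to these elements.
\end{proof}

\section{Decomposition of the space of paths in a finite graph}\label{S3}

Let $X$ be a family of elements of a group $G$.

\begin{definition}
An \emph{$X$-graph} is a graph whose oriented edges are labelled by the letters $X^{\pm1}$ so that:
\begin{enumerate}
\item opposite orientations of an edge have inverse labels;
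\item the oriented edges leaving a vertex have distinct labels;
\item the label of every closed path represents the identity of $G$.
\end{enumerate}
\end{definition}

For example, every subgraph of the Cayley graph $\Cay(G,X)$, whose edges join $g$ to $gx$ for $x\in X$, is an $X$-graph. We do not require $X$ to generate $G$.

A path is \emph{reduced} if it does not backtrack. By (1) and (2), the label of a reduced path is a reduced word. A \emph{branch vertex} is a vertex of degree at least $3$. We say that a graph is \emph{$k$-branching} if it is non-empty, all its vertices have degree at least $2$, and among any $k$ consecutive vertices of a reduced path there is a branch vertex. The aim of this section is the following theorem.

\begin{theorem}\label{nograph}
Let $X$ be $t$-independent and let $Y$ be a finite $X$-graph. Let $d$ be a positive integer that divides the length of $u$ whenever $u^t$ is the label of a reduced path in $Y$. If $k$ is a positive integer with $(t-1)d\geq4k$, then $Y$ is not $k$-branching.
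\end{theorem}

One may always take $d=1$. We shall take $d=2$ in the proof of the Main Result.

Suppose, for the rest of this section, that the hypotheses of Theorem \ref{nograph} hold and that $Y$ is $k$-branching. An \emph{arc} is a reduced path of positive length that begins and ends at branch vertices and whose interior vertices have degree $2$. Every oriented edge leaving a branch vertex is the first edge of exactly one arc, and every arc has length at most $k$.

Choose a branch vertex $o$ and two arcs leaving it, and number them $0$ and $1$. For each arc, choose two arcs that continue it without backtracking, and number them $0$ and $1$ as well. A binary word $\psi$ of length $r$ then determines a reduced path from $o$ made of $r$ arcs. We call $\psi$ \emph{good} if the label of this path is $t$-aperiodic. Initial words of good words are good.

Let $\nu$ be the fair coin-tossing measure on $\{0,1\}^{\N}$, and let $J_\psi$ now denote the set of sequences with initial word $\psi$. Thus $\nu(J_\psi)=2^{-r}$ if $\psi$ has length $r$. Put
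\[
\Omega_r=\bigcup\{J_\psi:\psi\text{ is good of length }r\},\qquad \mu_r=\nu(\Omega_r).
\]
The sets $\Omega_r$ decrease, and $\mu_0=1$.

\begin{lemma}\label{masses}
For every $r\geq0$,
\begin{equation}\label{system}
\mu_r-\mu_{r+1}\leq\sum_{1\leq j\leq (r+1)/4}16^{-j}\mu_{r+1-4j}.
\end{equation}
\end{lemma}

\begin{proof}
The set $\Omega_r-\Omega_{r+1}$ is the union of the sets $J_\psi$ such that $\psi$ has length $r+1$ and is not good, while its initial word of length $r$ is good. The label of the path of such a word $\psi$ contains an occurrence of a power $u^t$ whose last letter lies in the last arc. Choose one such occurrence. The length of $u$ is $dj$ for some $j\geq1$, and we call $j$ the \emph{type} of $\psi$.

Consider the last $(t-1)dj$ edges of this occurrence. Each of them has the same label as the edge $dj$ places before it. There are at least $4kj$ of these edges. Any $k$ consecutive edges of the path include the first edge of one of its arcs, because arcs have length at most $k$. So the edges under consideration include the first edges of at least $4j$ arcs. Since they are consecutive and end in the last arc, they include the first edges of the last $4j$ arcs. In particular, $4j\leq r+1$.

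It follows that the first label of each of the last $4j$ arcs can be read from the part of the path before that arc, by looking $dj$ places back. An arc is determined by its initial vertex and its first label. Hence a word $\psi$ of type $j$ is determined by its initial word $\psi'$ of length $r+1-4j$.

The word $\psi'$ is good, and $\nu(J_\psi)=16^{-j}\nu(J_{\psi'})$. The sets $J_\psi$ of type $j$ therefore have total mass at most $16^{-j}\mu_{r+1-4j}$. Summing over $j$ gives (\ref{system}).
\end{proof}

\begin{lemma}\label{solve}
For every $r\geq0$, we have $\mu_{r+1}\geq\frac34\mu_r$.
\end{lemma}

\begin{proof}
We use induction on $r$. The inequalities for smaller indices give $\mu_{r+1-4j}\leq(4/3)^{4j-1}\mu_r$ for each term in (\ref{system}); for $r<3$ there are no terms. Therefore
\[
\mu_r-\mu_{r+1}\leq\frac34\,\mu_r\sum_{j\geq1}\Big(\frac{16}{81}\Big)^{j}=\frac{12}{65}\,\mu_r\leq\frac14\,\mu_r. \qedhere
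\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nograph}]
By Lemma \ref{solve}, every $\mu_r$ is positive. So $Y$ has arbitrarily long reduced paths with $t$-aperiodic labels. Since $Y$ is finite, one of them visits a vertex twice. The label of the subpath between the two visits is non-empty, reduced and $t$-aperiodic, and it represents the identity. This contradicts the $t$-independence of $X$.
\end{proof}

\section{Lower bounds for the boundaries of finite sets}\label{S4}

\subsection{Neighborhoods of finite sets}\label{S4.1}

We first prove the inequality needed for the Main Result.

\begin{proposition}\label{hallcond}
Let $S_1,S_2,\dots$ be pairwise disjoint triples in a $5$-independent family $X$ of elements of $G$. For a finite set $A\subset\N\times G$, put
\[
N(A)=\bigcup_{(i,g)\in A}gS_i .
\]
Then $|N(A)|\geq|A|$.
\end{proposition}

\begin{proof}
Suppose not, and let $A$ be a counterexample of least cardinality. It is non-empty. Let $Y$ be the bipartite graph on $A\sqcup N(A)$ with an edge labelled $s$ from $(i,g)$ to $gs$, for each $(i,g)\in A$ and each $s\in S_i$.

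We check that $Y$ is an $X$-graph. The labels leaving $(i,g)$ are the three letters of $S_i$. An edge labelled $s^{-1}$ leaving $h\in N(A)$ must end at $(i,hs^{-1})$, where $i$ is the unique index with $s\in S_i$. So the labels leaving each vertex are distinct. Assign the group element $g$ to the vertex $(i,g)$, and the element $h$ to the vertex $h\in N(A)$. Crossing an edge multiplies the assigned element on the right by the label. Hence closed paths have labels that represent the identity.

Every vertex of $A$ has degree $3$. If a vertex of $N(A)$ had only one neighbor $\alpha$, then
\[
|N(A-\{\alpha\})|\leq|N(A)|-1<|A|-1,
\]
contrary to the choice of $A$. So every vertex of $N(A)$ has degree at least $2$. Since every edge has an end in $A$, the graph $Y$ is $2$-branching.

Along any path in $Y$, positive and negative letters alternate. Thus $u$ has even length whenever $u^5$ is the label of a path. Theorem \ref{nograph}, with $t=5$ and $d=k=2$, gives a contradiction.
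\end{proof}

\subsection{Edges of finite subgraphs}\label{S4.2}

If $X$ is $t$-independent, then $\Cay(G,X)$ has no loops or multiple edges. Write $V(Y)$ and $E(Y)$ for the numbers of vertices and unoriented edges of a finite graph $Y$.

\begin{proposition}\label{sparse}
Let $k\geq1$ be an integer and let $X$ be $t$-independent, with $t\geq4k+1$.
\begin{enumerate}
\item Every finite subgraph $Y$ of $\Cay(G,X)$ satisfies $E(Y)\leq(1+1/k)V(Y)$.
\item There are numbers $\theta(x,y)\geq0$, defined for adjacent vertices $x$ and $y$ of $\Cay(G,X)$, such that
\[
\theta(x,y)+\theta(y,x)=1\quad\text{and}\quad\sum_{y}\theta(x,y)\leq1+\frac1k .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1) by induction on $V(Y)$, the empty graph being trivial. If $Y$ has a vertex of degree at most $1$, delete it. Otherwise, Theorem \ref{nograph} with $d=1$ gives a reduced path with $k$ consecutive vertices of degree $2$. If these vertices are distinct, delete them; this removes at most $k+1$ edges. If they are not distinct, they lie in a component of $Y$ that is a cycle, and we delete this component. In each case the number of edges removed is at most $1+1/k$ times the number of vertices removed. This proves (1).

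For (2), take $k$ copies of every edge and $k+1$ copies of every vertex. To each copy of an edge associate the $2k+2$ copies of its ends. By (1), these finite sets satisfy the hypothesis of Theorem \ref{hall}, so they have distinct representatives. Let $k\,\theta(x,y)$ be the number of copies of the edge $\{x,y\}$ that are represented by a copy of $x$.
\end{proof}

For a finite non-empty set $A\subset B(m,n)$, let $\partial A$ be the set of edges of the standard Cayley graph with exactly one end in $A$. Put $h(m,n)=\inf_A|\partial A|/|A|$. Let $\rho(m,n)$ be the spectral radius of the simple random walk on this graph. Kesten \cite{Kesten} showed that $\rho(m,n)\geq\sqrt{2m-1}/m$, the value for the free group.

\begin{theorem}\label{iso}
Let $m\geq2$. For every admissible $n$,
\[
h(m,n)\geq2m-4\quad\text{and}\quad\rho(m,n)\leq\sqrt2\,\frac{\sqrt{2m-1}}{m}.
\]
There is an absolute constant $n_1$ such that, for odd $n\geq n_1$,
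\[
2m-2-\frac{18}{n}\leq h(m,n)\leq2m-2-\frac{2}{n-1}
\]
and
\[
\rho(m,n)\leq\sqrt{1+\frac9n}\;\frac{\sqrt{2m-1}}{m}.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{basis}, Proposition \ref{sparse} applies to the basis with $k=1$ when $n$ is admissible. When $n$ is odd and large, it applies with $k=\lceil n/9\rceil$, because then $4k+1\leq n/2-\xi$. Put $D=1+1/k$. If $Y$ is the subgraph spanned by $A$, then
\[
|\partial A|=2m|A|-2E(Y)\geq(2m-2D)|A|.
\]
This gives both lower bounds for $h(m,n)$.

For the upper bound, let $a$ and $b$ be two members of the basis. They have order $n$, as one sees in the abelianization. The cosets of $\langle a\rangle$ and $\langle b\rangle$ therefore carry cycles of length $n$, and no two of these cycles share an edge. The group $\langle a,b\rangle$ is infinite by Corollary \ref{infinite}. So for every $r$ we can choose $r$ of the cycles, each one after the first meeting an earlier one. Their union has $rn$ edges and at most $r(n-1)+1$ vertices. Letting $r\to\infty$ gives $h(m,n)\leq2m-2n/(n-1)$, as required.

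For the spectral radius we use a standard estimate by orientations; compare \cite{DM}. Put $c=\sqrt{(2m-D)/D}$. Then $c\geq1$, since $D\leq2\leq m$. Let $f$ be a finitely supported real function on the group. For each edge $\{x,y\}$,
\[
2|f(x)f(y)|\leq\theta(x,y)\big(cf(x)^2+c^{-1}f(y)^2\big)+\theta(y,x)\big(cf(y)^2+c^{-1}f(x)^2\big).
\]
Sum over the edges, and write $\theta_x=\sum_y\theta(x,y)\leq D$. The coefficient of $f(x)^2$ on the right is
\[
c\,\theta_x+c^{-1}(2m-\theta_x)\leq cD+c^{-1}(2m-D)=2\sqrt{D(2m-D)}.
\]
Thus the adjacency operator has norm at most $2\sqrt{D(2m-1)}$. Dividing by $2m$ gives both bounds for $\rho(m,n)$.
\end{proof}

\subsection{Littlewood functions}\label{S4.3}

Let $T_1(G)$ be the space of functions $f\colon G\to\mathbb{C}$ that admit a splitting $f(x^{-1}y)=f_1(x,y)+f_2(x,y)$ with
\[
\sup_x\sum_y|f_1(x,y)|<\infty\quad\text{and}\quad\sup_y\sum_x|f_2(x,y)|<\infty .
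\]
The Littlewood exponent of \cite{GGMT} is $\Lit(G)=\inf\{p:T_1(G)\subset\ell^p(G)\}$, where the infimum of the empty set is $\infty$. Bo\.zejko and Fendler \cite{BF} proved that $T_1(G)\subset\ell^2(G)$ whenever $G$ is unitarisable.

\begin{theorem}\label{lit}
If $G$ contains a $5$-independent pair, then $T_1(G)$ contains the indicator function of an infinite set. Consequently $\Lit(G)=\infty$ and $G$ is not unitarisable. This applies to $B(m,n)$ for every $m\geq2$ and every admissible $n$.
\end{theorem}

\begin{proof}
By Corollary \ref{infinite}, there is an infinite $5$-independent family $X$ in $G$. Let $f$ be its indicator function. Take $\theta$ from Proposition \ref{sparse} with $k=1$, and extend it by zero to non-adjacent pairs. Put
\[
f_1(x,y)=f(x^{-1}y)\,\theta(x,y),\qquad f_2(x,y)=f(x^{-1}y)\,\theta(y,x).
\]
These functions have sum $f(x^{-1}y)$, and both suprema above are at most $2$. So $f\in T_1(G)$, whereas $f\notin\ell^p(G)$ for every finite $p$. The last assertion follows from Corollary \ref{basis}.
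\end{proof}

\section{Proof of the Main Theorem}\label{S5}

We now prove the Main Result in a stronger form, in which the group is reassembled infinitely many times with three pieces for each copy.

\begin{theorem}\label{main}
Let $G$ be a group that contains a $5$-independent pair. Then there are pairwise disjoint subsets $P_{i,j}\subset G$ and elements $g_{i,j}\in G$, for $i\in\N$ and $j\in\{1,2,3\}$, such that
\[
G=P_{i,1}g_{i,1}\sqcup P_{i,2}g_{i,2}\sqcup P_{i,3}g_{i,3}\qquad\text{for every }i .
\]
Hence $\Tar(G)\leq6$, with equality if $G$ is a torsion group. In particular, $\Tar(B(m,n))=6$ for every $m\geq2$ and every admissible $n$.
\end{theorem}

\begin{proof}
By Corollary \ref{infinite}, the group $G$ contains an infinite $5$-independent family. Choose pairwise disjoint triples $S_i=\{s_{i,1},s_{i,2},s_{i,3}\}$ in it, one for each $i\in\N$. By Proposition \ref{hallcond} and Theorem \ref{hall}, there is an injection
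\[
\phi\colon\N\times G\to G\qquad\text{with}\qquad\phi(i,g)\in gS_i .
\]
Define
\[
A_{i,j}=\{g\in G:\phi(i,g)=gs_{i,j}\},\qquad P_{i,j}=A_{i,j}s_{i,j},\qquad g_{i,j}=s_{i,j}^{-1}.
\]
For fixed $i$, the three sets $A_{i,j}=P_{i,j}g_{i,j}$ partition $G$. The sets $P_{i,j}=\phi(\{i\}\times A_{i,j})$ are pairwise disjoint because $\phi$ is injective. This proves the first assertion. Taking $i=1$ and $i=2$ gives $\Tar(G)\leq6$.

The lower bound for torsion groups is from \cite{CGH}, and we recall its proof. In a paradoxical decomposition with at most five pieces, one of the two copies of $G$ uses at most two pieces. So we may suppose that $G=P_1g_1\cup P_2g_2$, where $P_2$ may be empty. Put $c=g_2g_1^{-1}$, so that $G=P_1\cup P_2c$. Every coset $C=x\langle c\rangle$ is finite and satisfies
\[
C=(P_1\cap C)\cup(P_2\cap C)c .
\]
Thus $|C|\leq|P_1\cap C|+|P_2\cap C|$. Since $P_1$ and $P_2$ are disjoint, it follows that $C\subset P_1\cup P_2$. Hence $P_1\cup P_2=G$, and all the remaining pieces are empty. They cannot cover a second copy of $G$, so $\Tar(G)\geq6$.

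Finally, $B(m,n)$ is a torsion group, and for admissible $n$ it contains a $5$-independent pair by Corollary \ref{basis}. All odd $n\geq665$ and all $n\geq8000$ are admissible, so the Main Result follows.
\end{proof}

\end{document}
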